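\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\as{\alpha_{\mbox{\tiny S}}}
\def\ee{e^+e^-}
\def\eps{\epsilon}
\def\om{\omega}
\def\half{{\textstyle\frac12}}
\def\MS{\overline{\mbox{MS}}}
\def\VEV#1{\left\langle #1\right\rangle}

\begin{document}
\begin{center}
{\Large\bf Small-$x$ Particle Spectra in Jets to N$^4$LL Accuracy}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}
The subject of this paper is the hump-backed distribution of hadrons in
$\xi=\ln(1/x)$, where $x$ is the hadron energy fraction. Webber's lectures
\cite{Webber} derive its leading form at high energy $\sqrt s$: a Gaussian
with peak at $\frac14\ln s$ and width proportional to $(\ln s)^{3/4}$.
The corrections form a series in $\sqrt{\as}$, whose $n$-th term is
called N$^n$LL. I obtain the first four corrections to the energy
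dependence of the hump in full QCD, for $\ee$ annihilation and for a
colour-singlet source of gluons. For example, in $\ee$ annihilation
with five flavours,
\beq\label{headline}
\frac{d\VEV{\xi}}{d\ln s}=\frac14+0.2369\,g+0.0025\,g^2+1.5789\,g^3
-2.4241\,g^4+{\cal O}(g^5)\;,
\eeq
where $g^2=C_A\as(s)/2\pi$. To my knowledge the last two terms, and the
corresponding terms for the width, higher moments and peak position, are new.

In sect.~\ref{sec:frag} the evolution is reduced to a second-order
differential equation. Sect.~\ref{sec:sol} constructs two of its
solutions in ordinary perturbation theory. These fix all the coefficients
needed except one, which follows from the known growth of the multiplicity.
The equation is solved in sect.~\ref{sec:spec}. Sect.~\ref{sec:qg}
compares quark and gluon jets, which also provides a sharp test of the
calculation, and sect.~\ref{sec:conc} concludes.

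The first correction is the modified leading-logarithmic approximation
(MLLA) \cite{Basics,FW}. The timelike splitting and coefficient functions
were resummed to NNLL in refs.~\cite{Vogt,KVY}, and moments of the hump
beyond MLLA were studied in ref.~\cite{PRE}. Beyond NNLL there are results
for the gluon splitting function at $C_F=0$ \cite{KVY} and for pure gauge
theory \cite{NR}. The closest earlier work is that of Wang, who used the
operator mixing found by Chang, Chen, Simmons-Duffin and Zhu \cite{CCSZ}
to obtain the average multiplicity at N$^3$LL \cite{Wang1} and N$^4$LL
\cite{Wang2}. Ref.~\cite{Wang1} also expands the eigenvalues of the mixing
matrix through order $\as^2$, but the physical growth rates in both papers
refer to the Mellin moment $N=1$, that is, to the area of the hump.
I adopt the same framework and determine its position and shape.

\section{Jet fragmentation -- theory}\label{sec:frag}
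Consider two sources: the vector current, $S=I$, summed over transverse
and longitudinal parts, and a scalar coupled to $G^a_{\mu\nu}G^{a\mu\nu}$,
$S=\phi$. With $x=2E_h/\sqrt s$ and $\om=N-1$, the moments of the spectrum
per jet factorize as
\beq\label{fact}
F_S(\om,s)\equiv\int_0^1dx\,x^\om\frac1{2\sigma}\frac{d\sigma}{dx}
=C^S_qD_q+C^S_gD_g\;,\qquad \dot D_i=\sum_jP_{ji}D_j\;.
\eeq
A dot denotes the derivative with respect to $t=\ln s$, and $D_q$ is
averaged over flavours. Quarks are massless and $n_f$ is fixed.
Non-singlet terms vary only as powers of $\ln s$ and are dropped.
It is convenient to use
\beq
a=g^2=\frac{C_A\as(s)}{2\pi}\;,\quad c=\frac{C_F}{C_A}\;,\quad
f=\frac{n_f}{C_A}\;,\quad\bar f=f(1-2c)\;,\quad
A=\frac{11}6+\frac{\bar f}3\;,
\eeq
and to set $c_I=c$, $c_\phi=1$. The $\MS$ coupling obeys
\beq\label{beta}
\dot a=-ba^2-b_1a^3-\cdots\;,\qquad b=\frac{11}6-\frac f3\;,\qquad
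b_1=\frac{17}6-\frac{5f}6-\frac{cf}2\;.
\eeq

The cumulants of $\xi$ are $\kappa_k=(-\partial_\om)^k\ln F_S|_{\om=0}$,
so that $\kappa_1=\VEV\xi$ and $\kappa_2$ is the squared width. Their
energy dependence is contained in
\beq
K(\om,a)=\dot F_S/F_S\;.
\eeq
The relevant region is $\om\sim g$. We therefore assign {\em weight} one
to $\om$ and weight two to $a$. The N$^n$LL contribution to $K$ is the
part of weight $n+1$.

\subsection{Small-$x$ fragmentation}
Equation~(\ref{fact}) omits a term proportional to $s^{-\om/2}$, which is
not small as $\om\to0$. This term is the expectation value of the
{\em BFKL detector}, an operator that measures colour correlations in the
final state. At $\om=0$ it mixes with the two operators that count quarks
and gluons.

I take the following result from refs.~\cite{CCSZ,Wang1,Wang2}. In a
suitable basis, and up to power corrections, $F_S=\sum_{i=1}^3H^S_i\Psi_i$,
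where the $\Psi_i$ are independent of the source and
\beq\label{sys}
\dot\Psi_i=\left(\delta_{i2}-\half\om\,\delta_{i3}\right)\Psi_3
+a\sum_{j=1}^3M_{ij}\Psi_j\;.
\eeq
Here $H^S_i$ and $M_{ij}$ are power series in $a$ and $\om$, with no poles,
and at $a=\om=0$ one has $M_{32}=1$ and $H^S_2=c_S$. This is the system
of eqs.~(2)--(5) of ref.~\cite{Wang2}, after a constant change of basis
and with $\delta=-\om$ retained. Its closure was verified at two loops in
ref.~\cite{Wang1}. According to ref.~\cite{Wang2}, operators with more
than two colour charges do not modify it before N$^5$LL. My results
rest on this framework in the same way as the N$^4$LL multiplicity does.

One of the three components can be eliminated without introducing poles.
Put $\tilde M_{ij}=M_{ij}+M_{i1}\lambda_j$. The plane
$\Psi_1=\lambda_2\Psi_2+\lambda_3\Psi_3$ is preserved by eq.~(\ref{sys}) if
\begin{align}
\lambda_2&=\half\om\lambda_3-\dot\lambda_3
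+a(\tilde M_{13}-\lambda_2\tilde M_{23}-\lambda_3\tilde M_{33})\;,\nonumber\\
\lambda_3\tilde M_{32}&=\tilde M_{12}-\lambda_2\tilde M_{22}-\dot\lambda_2/a\;.
\end{align}
A dot raises the weight by at least two, and $\dot\lambda_2$ is divisible
by $a$. The first equation thus gives $\lambda_2$ at each weight from terms
of lower weight, and shows that it vanishes at weight zero. Then
$\tilde M_{32}=1+\cdots$, and the second equation gives $\lambda_3$ at the
same weight. By induction there is a unique solution in power series.

The deviation $\Psi_1-\lambda_2\Psi_2-\lambda_3\Psi_3$ satisfies a closed
first-order equation with a coefficient of order $a$. It varies only as a
power of $\ln s$, so the growing solution lies in the plane. There,
$(F_S,\dot F_S)$ is a linear function of $(\Psi_2,\Psi_3)$ with determinant
$c_S^2+\cdots$, which can be inverted in power series. Hence
$\ddot F_S+p\dot F_S-qF_S=0$, where $p$ and $q$ are power series in $a$
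and $\om$. Equivalently, with $V=q+p^2/4+\dot p/2$,
\beq\label{ode}
F_S=\psi\,\exp\left(-\half\int^tp\,dt'\right)\;,\qquad\ddot\psi=V\psi\;.
\eeq
This generalizes the second-order MLLA equation of ref.~\cite{Basics}.
Since $K=-p/2+\sqrt V+\cdots$, N$^4$LL accuracy requires $p$ through
weight five and $V$ through weight six:
\begin{align}
p&=\frac\om2+a\sum_{k=0}^3p_{1k}\om^k+a^2(p_{20}+p_{21}\om)\;,\nonumber\\
V&=\frac{\om^2}{16}+a\sum_{k=0}^4V_{1k}\om^k
+a^2\sum_{k=0}^2V_{2k}\om^k+a^3V_{30}\;.\label{pV}
\end{align}

To find the coefficients, expand instead in $a$ at fixed $\om$. The equation
$\dot K+K^2+pK=q$ then has exactly two solutions whose coefficients are
Laurent series in $\om$. One is $K_D=2a/\om+\cdots$, and belongs to the
DGLAP solution of eq.~(\ref{fact}) with the singular eigenvalue. The other
is $K_B=-\om/2+\cdots$, and belongs to the BFKL detector.
Let $\Delta=K_D-K_B$. The Wronskian of the two functions $\psi$ is
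constant, so they are $\Delta^{-1/2}\exp(\pm\half\int\Delta\,dt)$.
Substitution in eq.~(\ref{ode}) gives
\beq\label{master}
p=-K_D-K_B-\frac{\dot\Delta}\Delta\;,\qquad
V=\frac{\Delta^2}4+\Delta^{1/2}\frac{d^2}{dt^2}\Delta^{-1/2}\;.
\eeq
The last term is of order $a^3$. Thus {\em two-loop} expressions for $K_D$
and $K_B$ determine every coefficient in eq.~(\ref{pV}) except $V_{30}$.

\section{Fixed-order solutions}\label{sec:sol}
With $\nu=-\om/2$, the two rates have the form
\begin{align}
K_D&=a\gamma_D^{(0)}+a^2\left(\gamma_D^{(1)}-b\,h^S_D\right)+\cdots\;,\nonumber\\
K_B&=\nu+a\gamma_B^{(0)}+a^2\left(\gamma_B^{(1)}-b\,h^S_B\right)+\cdots\;,
\label{rates}
\end{align}
where the $\gamma$'s are independent of the source and $1+ah^S$ is the
one-loop factor that couples each solution to it. We need
$\gamma^{(0)}$ through $\om^3$, and $\gamma^{(1)}$ and $h^S$ through $\om^1$.

\subsection{The DGLAP solution}
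Write $P=aP^{(0)}+a^2P^{(1)}$. The timelike splitting functions
\cite{FP,ESW} have the following expansions, each shown to the order needed:
\begin{align}
P^{(0)}_{gg}&=\tfrac2\om-\tfrac{11}6-\tfrac f3+(\tfrac{67}{18}-2\zeta_2)\om
+(2\zeta_3-\tfrac{413}{108})\om^2+(\tfrac{2527}{648}-2\zeta_4)\om^3\;,\nonumber\\
P^{(0)}_{qg}&=f\left[\tfrac23-\tfrac{13}{18}\om+\tfrac{89}{108}\om^2
-\tfrac{583}{648}\om^3\right]\;,\nonumber\\
P^{(0)}_{gq}&=c\left[\tfrac2\om-\tfrac32+\tfrac74\om-\tfrac{15}8\om^2\right]\;,
\nonumber\\
P^{(0)}_{qq}&=c\left[(\tfrac54-2\zeta_2)\om+(2\zeta_3-\tfrac98)\om^2\right]\;,\\[2mm]
P^{(1)}_{gg}&=-\tfrac8{\om^3}+\tfrac{4A}{\om^2}-\tfrac{23\bar f}{9\om}
+\tfrac{40}{27}+(\tfrac{19}{27}+\tfrac43\zeta_2)f-\tfrac{22}3cf\nonumber\\
&\quad+\left[\tfrac{3077}{648}-\tfrac{67}3\zeta_2+11\zeta_3+\tfrac{39}2\zeta_4
+(\tfrac{67}{108}+\tfrac{10}9\zeta_2-\tfrac83\zeta_3)f
+\tfrac{4591}{648}cf\right]\om\;,\nonumber\\
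P^{(1)}_{qg}&=f\Big\{-\tfrac{20}{9\om}+\tfrac{199}{27}-\tfrac43\zeta_2+c
+\Big[\tfrac83\zeta_2-6\zeta_3-\tfrac{742}{81}\nonumber\\
&\qquad\quad+(\tfrac{20}3\zeta_3-\tfrac29\zeta_2-\tfrac{107}{18})c
+(\tfrac49\zeta_2-\tfrac{80}{81})f\Big]\om\Big\}\;,\nonumber\\
P^{(1)}_{gq}&=c\left[-\tfrac8{\om^3}+\tfrac6{\om^2}+\tfrac{17}{9\om}
-\tfrac{563}{54}-3\zeta_2+18\zeta_3+(\tfrac{27}4+6\zeta_2-20\zeta_3)c\right]\;,
\nonumber\\
P^{(1)}_{qq}&=cf\left[-\tfrac{20}{9\om}+\tfrac{317}{54}\right]
+c(c-\half)(\tfrac{13}2-6\zeta_2+4\zeta_3)\;.
\end{align}
At lowest order $C^I_q=C^\phi_g=1$ and $C^I_g=C^\phi_q=0$. The terms of
order $a$ \cite{ESW,AMV}, after division by the total rates, are
\begin{align}
C_q^{I(1)}&=c\,(10\zeta_3+3\zeta_2-\tfrac{77}8)\,\om\;,\nonumber\\
C_g^{I(1)}&=c\left[-\tfrac4{\om^2}+\tfrac{19}4-2\zeta_2
+(2\zeta_3+\tfrac32\zeta_2-\tfrac{21}2)\om\right]\;,\nonumber\\
C_q^{\phi(1)}&=f\left[-\tfrac73+(\tfrac92-\tfrac23\zeta_2)\om\right]\;,\nonumber\\
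C_g^{\phi(1)}&=-\tfrac4{\om^2}+\tfrac{73}{12}-2\zeta_2+\tfrac76f
+\left[12\zeta_3+\tfrac{11}3\zeta_2-\tfrac{407}{18}
+b(\zeta_2-\tfrac{49}{36})\right]\om\;.
\end{align}

The ratio $\rho=D_q/D_g$ satisfies
$\dot\rho=P_{gq}+(P_{qq}-P_{gg})\rho-P_{qg}\rho^2$.
Setting $\rho=c(u+aw+\cdots)$, we find
\begin{align}
0&=P^{(0)}_{gq}/c+(P^{(0)}_{qq}-P^{(0)}_{gg})u-cP^{(0)}_{qg}u^2\;,\nonumber\\
w&=\frac{P^{(1)}_{gq}/c+(P^{(1)}_{qq}-P^{(1)}_{gg})u-cP^{(1)}_{qg}u^2}
{P^{(0)}_{gg}-P^{(0)}_{qq}+2cP^{(0)}_{qg}u-b}\;.
\end{align}
The singular eigenvalue corresponds to the root $u=1+(1+\bar f)\om/6+\cdots$.
Since $\dot D_g/D_g=P_{gg}+P_{qg}\rho$, the quantities in eq.~(\ref{rates}) are
\begin{align}
\gamma_D^{(0)}&=P^{(0)}_{gg}+cP^{(0)}_{qg}u\;,&
\gamma_D^{(1)}&=P^{(1)}_{gg}+cP^{(1)}_{qg}u+cP^{(0)}_{qg}w\;,\nonumber\\
h_D^I&=C_q^{I(1)}+(C_g^{I(1)}/c+w)/u\;,&
h_D^\phi&=C_g^{\phi(1)}+c\,u\,C_q^{\phi(1)}\;.\label{KD}
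\end{align}

\subsection{The BFKL anomalous dimension}
We renormalize the BFKL detector by minimal subtraction at fixed $\om$ in
$4-2\eps$ dimensions. Its anomalous dimension $\gamma_B$ then follows from
spacelike results. At $\eps_*=-ba-\cdots$ the coupling does not run, and
$\MS$ anomalous dimensions become scaling exponents. The singular timelike
eigenvalue and $\nu+\gamma_B$ are there the two branches of one curve
\cite{CCSZ,Det}. Spacelike--timelike reciprocity \cite{Recip,CYZZ} states
that this curve is $\om+2\gamma=\Omega(\gamma)$, where $\Omega$ is the
inverse function of the singular spacelike $\MS$ eigenvalue. Its use for
small-$x$ fragmentation goes back to refs.~\cite{March,KVY}. On the second
branch it reads $2\gamma_B=\Omega(\nu+\gamma_B)$. Writing
$\Omega=2a\chi+2a^2\chi_1+\cdots$, we have
\beq\label{gammaB}
\gamma_B^{(0)}=\chi(\nu)=\frac1\nu+2\zeta_3\nu^2+{\cal O}(\nu^4)\;,\qquad
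\gamma_B^{(1)}=\chi_1(\nu)+\chi(\nu)\chi'(\nu)\;,
\eeq
where $\chi$ is the leading BFKL eigenvalue. The correspondence between
the detector and the BFKL eigenvalue at $\eps_*$ has been confirmed by a
direct two-loop calculation \cite{CJYZZ}.

The $\MS$ function $\Omega$ is the BFKL eigenvalue evaluated at $\eps_*$
\cite{CC}:
\beq
\Omega=2a\chi(\gamma,\eps_*)+a^2\left[\delta(\gamma)-2\chi\chi'\right]+\cdots\;.
\eeq
The term of order $\eps$ in the leading eigenvalue $\chi(\gamma,\eps)$ has
the coefficient
$\half(\pi^2/\sin^2\pi\gamma-\chi^2)-\zeta_2=-2\zeta_3\gamma+{\cal O}(\gamma^2)$.
The next-to-leading function of Fadin and Lipatov \cite{FL} is
\begin{align}
\delta(\gamma)&=-b(\chi^2+\chi')+(\tfrac{67}9-2\zeta_2-\tfrac{10}9f)\chi
+6\zeta_3-\chi''+\frac{\pi^3}{\sin\pi\gamma}-4\Phi(\gamma)\nonumber\\
&\quad-\frac{\pi^2\cos\pi\gamma}{(1-2\gamma)\sin^2\pi\gamma}
\left[3+(1+\bar f)\frac{2+3\gamma(1-\gamma)}{(3-2\gamma)(1+2\gamma)}\right]\;,
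\end{align}
in which, with $S_1$ the harmonic sum,
\beq
\Phi=\sum_{n\ge0}(-1)^n\left[\frac{S_1(n+\gamma)}{(n+\gamma)^2}
+(\gamma\to1-\gamma)\right]
=\frac{\zeta_2}\gamma-\zeta_3+\frac{25}8\zeta_4\gamma+\cdots\;.
\eeq
Collecting terms gives
\begin{align}
\chi_1(\gamma)&=-\frac A{\gamma^2}-\frac{10f+13\bar f}{18\gamma}
+\zeta_3+A\zeta_2-\frac{395+71\bar f}{54}\nonumber\\
&\quad+\left[\frac54\zeta_4-2b\zeta_3+\frac{67+13\bar f}{18}\zeta_2
-\frac{1205+233\bar f}{81}\right]\gamma+{\cal O}(\gamma^2)\;.\label{chi1}
\end{align}
These terms encode the next-to-leading small-$x$ logarithms of the spacelike
eigenvalue through four loops. At that order the BFKL predictions have been
confirmed by the exact splitting functions \cite{Four}.

\subsection{The BFKL matrix elements}
It remains to find $h^S_B$. Matrix elements of this kind also enter
refs.~\cite{Wang1,CJYZZ}; here I derive the required expansion in the
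present scheme. The detector in direction ${\bf n}$ assigns to each pair of
partons $r,r'$ the value $-T_r\cdot T_{r'}$ times \cite{CCSZ}
$$\left[\frac{1-{\bf n}_r\cdot{\bf n}_{r'}}
{(1-{\bf n}\cdot{\bf n}_r)(1-{\bf n}\cdot{\bf n}_{r'})}\right]^{1-\eps-\nu}\;.$$
The integral over ${\bf n}$ is standard \cite{vN}. Normalized to one for a
back-to-back pair, it is
\beq
G(\eta)=\eta^\nu\,{}_2F_1(\nu,\nu;1-\eps;1-\eta)\;,\qquad
\eta=\sin^2(\theta_{rr'}/2)\;.
\eeq
We take $\nu>0$, and expand first in $\eps$ and then in $\nu$.

For three partons with scaled pair masses $y_{ij}$, put $y_{13}=xv$,
$y_{23}=x\bar v$ and $y_{12}=1-x$, where $\bar v=1-v$. The energy fractions
are $x_1=1-x\bar v$, $x_2=1-xv$ and $x_3=x$, and
\beq
\eta_{13}=v/x_1\;,\qquad\eta_{23}=\bar v/x_2\;,\qquad
\eta_{12}=(1-x)/(x_1x_2)\;.
\eeq
Because we divide by the total rate, the virtual correction simply
subtracts the two-parton value of the observable. The states $q\bar qg$
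for $S=I$ and $ggg$ for $S=\phi$ give the relative correction
\begin{align}
&a\,\frac{e^{\eps\gamma_E}}{\Gamma(1-\eps)}\int_0^1
\frac{dx\,dv\;W_S(x,v)}{x^{1+2\eps}(1-x)^\eps(v\bar v)^{1+\eps}}\nonumber\\
&\quad\times\Big\{\half\left[G(\eta_{13})+G(\eta_{23})-G(1)\right]
+(c_S-\half)\left[G(\eta_{12})-G(1)\right]\Big\}\;.\label{real}
\end{align}
Here $W_I=x_1^2+x_2^2$ and $W_\phi=1+\sum y_{ij}^4$. In the second case I
have used $\sum y_{ij}=1$ and Bose symmetry to replace
$1/(3y_{12}y_{13}y_{23})$ by $1/(y_{13}y_{23})$. The braces vanish in both
collinear limits. The only pole in $\eps$ is therefore the soft one, and
four-dimensional matrix elements suffice.

Now write $G=G_0\eta^\nu+\delta G$, with
\beq
G_0=\frac{\Gamma(1-\eps)\Gamma(1-\eps-2\nu)}{\Gamma(1-\eps-\nu)^2}
=1+\zeta_2\nu^2+2\zeta_3\nu^2(\nu+\eps)+\cdots\;.
\eeq
The remainder $\delta G$ has an overall factor $\nu^2$, and
$\delta G/\nu^2$ vanishes at $\eta=0$ even when $\nu=0$, like
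$\eta\ln\eta$. It produces no pole in $\nu$, and so affects the finite
part only at order $\nu^2$. We may replace $G$ by $G_0\eta^\nu$ throughout.

Next split the matrix element as $W_S/x=U(x)-v\bar v\,Z(x,v)$, with $U$ and
$Z$ as in table~\ref{tab:int}. The $Z$ term is non-singular and can be
expanded under the integral sign. For the $U$ term we need
\beq
\int_0^1dx\,x^{-2\eps}(1-x)^{-\eps}U=-1/\eps+m_0+{\cal O}(\eps)
\eeq
and three integrals over $v$. The first is a sum of beta functions:
\begin{align}
&\frac{G_0\,e^{\eps\gamma_E}}{2\Gamma(1-\eps)}\int_0^1dv\,
\frac{v^\nu+\bar v^\nu-1}{(v\bar v)^{1+\eps}}\nonumber\\
&\qquad=\frac1\nu+{\cal O}(\nu^2)
+\eps\left[\frac1{\nu^2}+2\zeta_2+{\cal O}(\nu^2)\right]+{\cal O}(\eps^2)\;.
\end{align}
The other two vanish at $x=0$ and can be taken at $\eps=0$:
\begin{align}
\int_0^1\frac{dv}{v\bar v}\,v^\nu(x_1^{-\nu}-1)&=-\ln(1-x)+{\cal O}(\nu^2)\;,
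\nonumber\\
\int_0^1\frac{dv}{v\bar v}\,(\eta_{12}^\nu-1)&=-\nu\ln^2(1-x)+{\cal O}(\nu^2)\;.
\end{align}
Both follow, after subtracting the $v=0$ value in the first of them, from
$$\int_0^1dv\left[\frac{\ln x_1}{\bar v}+\frac1v\ln\frac{x_1}{1-x}\right]
=-\mbox{Li}_2(x)-\mbox{Li}_2\Big(\frac x{x-1}\Big)=\half\ln^2(1-x)\;.$$
In terms of the integrals in table~\ref{tab:int}, the finite part of
eq.~(\ref{real}) is then $a$ times
\beq\label{hgen}
-\frac1{\nu^2}+\frac{m_0}\nu-2\zeta_2-m_1-\frac{z_0}2
-\nu\left[z_{13}+(c_S-\half)(m_2+z_{12})\right]+{\cal O}(\nu^2)\;.
\eeq

\begin{table}\begin{center}{\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
 & $I\to q\bar qg$ & $\phi\to ggg$\\ \hline
$U$ & $2/x-2+x$ & $2/x-4+6x-4x^2+2x^3$\\
$Z$ & $2x$ & $x^3(4-2v\bar v)$\\ \hline
$m_0=\int(U-2/x)\,dx$ & $-3/2$ & $-11/6$\\
$m_1=\int U\ln(1-x)\,dx$ & $5/4-2\zeta_2$ & $65/72-2\zeta_2$\\
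$m_2=\int U\ln^2(1-x)\,dx$ & $4\zeta_3-9/4$ & $4\zeta_3-395/432$\\
$z_0=\int Z\,dx\,dv$ & $1$ & $11/12$\\
$z_{13}=\int Z\ln\eta_{13}\,dx\,dv$ & $-1/2$ & $-49/144$\\
$z_{12}=\int Z\ln\eta_{12}\,dx\,dv$ & $-1/2$ & $-35/48$\\ \hline
\end{tabular}}
\caption{Integrals for the BFKL matrix elements.}\label{tab:int}
\end{center}\end{table}

The scalar source also produces $q\bar qg$, with distribution
$af\,x^3(v^2+\bar v^2)/(1-x)$, parton 3 being the gluon. The observable is
now $\half G(\eta_{13})+\half G(\eta_{23})-G(1)+(c-\half)G(\eta_{12})$,
and there is no pole in $\eps$. Using
$\eta_{12}=\eta_{13}\eta_{23}(1-x)/(v\bar v)$, we find the contribution
$af[(c-\half)J_1+2c\nu J_2]$ through order $\nu$, where
\begin{align}
J_1&=G_0\int_0^1dx\,dv\,\frac{x^3(v^2+\bar v^2)}{(1-x)^{1-\nu}(v\bar v)^\nu}
=\frac2{3\nu}+\frac29+\frac{17}9\nu+\cdots\;,\nonumber\\
J_2&=\int_0^1dx\,dv\,\frac{x^3(v^2+\bar v^2)}{1-x}\ln\eta_{13}=-\frac{53}{108}\;.
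\end{align}
In $J_2$, the two parts of $x^3/(1-x)=1/(1-x)-(1+x+x^2)$ give
$-\frac23\zeta_2-\frac16$ and $\frac23\zeta_2-\frac{35}{108}$. Altogether,
\begin{align}
h_B^I&=-\frac1{\nu^2}-\frac3{2\nu}-\frac74
+\left[\frac12+\Big(c-\frac12\Big)\Big(\frac{11}4-4\zeta_3\Big)\right]\nu\;,
\nonumber\\
h_B^\phi&=-\frac1{\nu^2}-\frac A\nu-\frac{49}{36}-\frac{\bar f}9
+\left[\frac{251}{216}-2\zeta_3-\frac{17}{18}\bar f-\frac{53}{54}cf\right]\nu\;.
\label{hB}
\end{align}

\section{Single-particle spectra}\label{sec:spec}
Let $\Delta_1=\gamma_D^{(0)}-\gamma_B^{(0)}$. Inserting eq.~(\ref{rates})
in eq.~(\ref{master}) gives
\begin{align}
p&=\frac\om2-a\left(\gamma_D^{(0)}+\gamma_B^{(0)}\right)
-a^2\left[\gamma_D^{(1)}+\gamma_B^{(1)}
-b\Big(h^S_D+h^S_B+\frac{2\Delta_1}\om\Big)\right]\;,\nonumber\\
V&=\frac14\Big(\frac\om2+a\Delta_1\Big)^2
+\frac{a^2\om}4\left[\gamma_D^{(1)}-\gamma_B^{(1)}-b(h^S_D-h^S_B)\right]
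+a^3V_{30}\;.\label{result}
\end{align}
Together with eqs.~(\ref{KD}), (\ref{gammaB}), (\ref{chi1}) and (\ref{hB}),
these are the coefficients of the N$^4$LL evolution equation for any number
of colours and flavours. The constant $V_{30}$ is fixed below.

All poles in $\om$ cancel, as sect.~\ref{sec:frag} requires. The singular
part of $\gamma_D^{(1)}$ is $-8/\om^3+4A/\om^2-(10f+13\bar f)/(9\om)$, and
that of $\gamma_B^{(1)}$ is its negative. For either source the singular
part of $h_D+h_B$ is $-8/\om^2+2A/\om$, opposite to that of $2\Delta_1/\om$.
As a further check, at $C_F=0$ and $\om=0$ we find
\beq
2\left(\gamma_D^{(1)}+\gamma_B^{(1)}\right)
=-\tfrac{35}3+\tfrac{11}3\zeta_2+6\zeta_3+(\tfrac{10}3\zeta_2-\tfrac{11}9)f\;,
\eeq
which reproduces the N$^3$LL term in eq.~(6.7) of ref.~\cite{KVY}.

All decimal coefficients from now on refer to $C_A=3$, $C_F=4/3$ and
$n_f=5$. Then
\begin{align}
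u&=1+0.19753\,\om+0.61140\,\om^2+0.14367\,\om^3\;,\nonumber\\
w&=2.87801+3.44632\,\om\;,\nonumber\\
\gamma_D^{(0)}&=2/\om-1.89506-0.00508\,\om-0.61328\,\om^2+0.93305\,\om^3\;,
\end{align}
so that the one-loop terms in eq.~(\ref{pV}) are
\begin{align}
\textstyle\sum p_{1k}\om^k&=1.89506+0.00508\,\om+0.01225\,\om^2-0.93305\,\om^3\;,
\nonumber\\
\textstyle\sum V_{1k}\om^k&=1-0.47377\,\om-0.00127\,\om^2-0.30358\,\om^3
+0.23326\,\om^4\;.
\end{align}
The remaining inputs and coefficients are listed in table~\ref{tab:coef}.

\begin{table}\begin{center}{\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|r|r|r|r|r|}\hline
 & $\om^{-3}$ & $\om^{-2}$ & $\om^{-1}$ & $1$ & $\om$\\ \hline
$\gamma_D^{(1)}$ & $-8$ & $7.58025$ & $-2.11934$ & $6.13784$ & $-2.33107$\\
$\gamma_B^{(1)}$ & $8$ & $-7.58025$ & $2.11934$ & $-0.83488$ & $5.39272$\\ \hline
$h_D^I$ & & $-4$ & $0.79012$ & $6.62768$ & $-0.14179$\\
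$h_B^I$ & & $-4$ & $3$ & $-1.75$ & $-0.30717$\\ \hline
$h_D^\phi$ & & $-4$ & $0$ & $3.00951$ & $0.38727$\\
$h_B^\phi$ & & $-4$ & $3.79012$ & $-1.38169$ & $1.07200$\\ \hline
\end{tabular}\\[3mm]
\begin{tabular}{|c|r|r|r|r|r|r|}\hline
$S$ & $p_{20}$ & $p_{21}$ & $V_{20}$ & $V_{21}$ & $V_{22}$ & $V_{30}$\\ \hline
$I$ & $0.91664$ & $-6.73857$ & $0.53392$ & $-3.35683$ & $1.03292$ & $-34.10$\\
$\phi$ & $-3.23595$ & $-4.30027$ & $1.03872$ & $-2.08338$ & $1.30448$ & $-10.71$\\
\hline
\end{tabular}}
\caption{Laurent coefficients of the inputs (above) and the resulting
coefficients of the evolution equation (below), for $n_f=5$.}\label{tab:coef}
\end{center}\end{table}

\subsection{Moments}
The function $Y=\dot\psi/\psi$ satisfies $\dot Y+Y^2=V$. Put $z=\om/g$ and
$V=\sum_ng^{n+2}v_n(z)$. The growing solution is
\beq\label{Ksol}
K=-\frac p2+\sum_{n=0}^4g^{n+1}y_n(z)+{\cal O}(g^6)\;,\qquad
y_0=\sqrt{1+z^2/16}\;,
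\eeq
where eq.~(\ref{beta}) gives, for $1\le n\le4$ and with $y_j=0$ for $j<0$,
\beq\label{rec}
2y_0y_n=v_n-\sum_{j=1}^{n-1}y_jy_{n-j}+\frac b2(n-z\partial_z)y_{n-1}
+\frac{b_1}2(n-2-z\partial_z)y_{n-3}\;.
\eeq
The leading term, $gy_0-\om/4$, is the resummed anomalous dimension of
ref.~\cite{Webber}. The next, $y_1=-Az/(8y_0)+b/(4y_0^2)$, yields the MLLA.

Initial conditions do not affect this series. The difference of two growing
solutions obeys $\delta\dot Y=-(Y_1+Y_2)\delta Y$, with $Y_1+Y_2\simeq2g$
at $\om=0$. Hence $\delta Y$ and its $\om$-derivatives there fall like
$e^{-4/(bg)}$, up to powers of $g$. The component removed in
sect.~\ref{sec:frag} is likewise suppressed by $e^{-2/(bg)}$. Hadronization
thus contributes only one additive constant to each cumulant.

We can now fix $V_{30}$. Ref.~\cite{Wang2} writes the growth rate of the
multiplicity as $2K(0,a)=2g[1-\sum_ka^S_k(2g)^k]$, and determines $a_4^S$
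for general $N_c$ and $n_f$. For five flavours it finds
\beq\label{a4}
a_4^I=1.0282\;,\qquad a_4^\phi=0.2963\;.
\eeq
The condition $y_4(0)=-16a_4^S$ gives the last column of
table~\ref{tab:coef}. Note that $V_{30}$ enters eq.~(\ref{Ksol}) only
through the term $V_{30}/(2y_0)$ in $y_4$, which is even in $z$. The mean
and all other odd cumulants are therefore independent of eq.~(\ref{a4}).

For the mean we need the terms linear in $z$ in eq.~(\ref{rec}). With
$\bar y\equiv y_2(0)=V_{20}/2+3b^2/32$, they give
\begin{align}
\frac{d\VEV\xi}{dt}&=\frac14+\frac A8g+\frac{p_{11}}2g^2
-\left(\frac{V_{21}}2+\frac{A\bar y}8\right)g^3\nonumber\\
&\quad+\left(\frac{p_{21}}2-\frac{bV_{21}}4-\frac{Ab\bar y}8\right)g^4
+{\cal O}(g^5)\;,
\end{align}
which is the general form of eq.~(\ref{headline}). Higher powers of $z$
give the other cumulants,
\beq\label{dkn}
\frac{d\kappa_k}{dt}=\sum_{n=0}^4d_{kn}\,g^{n+1-k}+{\cal O}(g^{6-k})\;,
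\eeq
with the coefficients in table~\ref{tab:mom}. Integrating with
eq.~(\ref{beta}), we obtain for $\ee$ annihilation
\begin{align}
\kappa_1&=\frac{0.19565}{g^2}+\frac{0.37077}g+0.3249\ln g+\bar\kappa_1
-2.160\,g+1.761\,g^2+{\cal O}(g^3)\;,\nonumber\\
\kappa_2&=\frac{0.03261}{g^3}-\frac1{32g^2}-\frac{0.1932}g+0.0192\ln g
+\bar\kappa_2-2.281\,g+{\cal O}(g^2)\;,\label{k12}
\end{align}
where the $\bar\kappa_k$ are non-perturbative constants. The first terms,
$1/(4bg^2)$ and $1/(24bg^3)$, are the peak position and squared width of
ref.~\cite{Webber}.

\begin{table}\begin{center}{\small
\begin{tabular}{|c|c|r|r|r|r|r|}\hline
$k$ & $S$ & LL & NLL & NNLL & N$^3$LL & N$^4$LL\\ \hline
1 & $I$ & $0.25$ & $0.23688$ & $0.00254$ & $1.5789$ & $-2.4241$\\
  & $\phi$ & $0.25$ & $0.23688$ & $0.00254$ & $0.8824$ & $-1.6881$\\ \hline
2 & $I$ & $0.0625$ & $-0.03993$ & $-0.07088$ & $-0.0458$ & $1.354$\\
  & $\phi$ & $0.0625$ & $-0.03993$ & $-0.08665$ & $-0.0458$ & $1.258$\\ \hline
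3 & $I$ & $0$ & $-0.04442$ & $0.05675$ & $0.6656$ & $-2.7514$\\
  & $\phi$ & $0$ & $-0.04442$ & $0.05675$ & $0.8186$ & $-2.7514$\\ \hline
4 & $I$ & $-0.01172$ & $0.02995$ & $0.04010$ & $-0.0806$ & $1.702$\\
  & $\phi$ & $-0.01172$ & $0.02995$ & $0.04898$ & $-0.0958$ & $1.583$\\ \hline
\end{tabular}}
\caption{The coefficients $d_{kn}$ of eq.~(\ref{dkn}), for $n_f=5$.}
\label{tab:mom}\end{center}\end{table}

At $\as=0.118$ the successive terms for $\ee$ annihilation are
\begin{align}
\dot\kappa_1&=0.2500+0.0562+0.0001+0.0211-0.0077\simeq0.320\;,\nonumber\\
\dot\kappa_2&=0.2633-0.0399-0.0168-0.0026+0.0181\simeq0.222\;,\nonumber\\
\dot\kappa_3&=0-0.187+0.057+0.158-0.155\;.
\end{align}
The NNLL term in the mean is accidentally small, and the two new terms
together amount to about a quarter of the MLLA correction. In the width the
N$^4$LL term nearly cancels the preceding two. The series for the third
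cumulant shows no sign of convergence at this coupling.

\subsection{Peak position}
The spectrum is $\int d\om\,e^{\om\xi}F_S/(2\pi i)$. As in the usual
distorted-Gaussian treatment \cite{FW}, I define its peak $\xi_p$ by
expanding this integral about $\om=0$. The effective range is
$|\om|\sim\kappa_2^{-1/2}\sim g^{3/2}$. For $\xi-\kappa_1$ of order one, the
part of the exponent that is odd in $\om$ is also of order $g^{3/2}$.
Linearizing in this part causes an error of order $g^3$ in $\xi_p$.
The condition for a maximum becomes
\beq
(\xi_p-\kappa_1)\VEV{\om^2}=\frac{\kappa_3}{3!}\VEV{\om^4}
+\frac{\kappa_5}{5!}\VEV{\om^6}+\frac{\kappa_7}{7!}\VEV{\om^8}+\cdots\;,
\eeq
where the averages are taken along the imaginary axis with the even part of
the exponent. Expanding in $k_4=\kappa_4/\kappa_2^2\sim g$ and
$k_6=\kappa_6/\kappa_2^3\sim g^2$, we find
\beq\label{edge}
\xi_p-\kappa_1=-\frac{\kappa_3}{2\kappa_2}
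\left(1+\frac{5k_4}6-\frac{7k_6}{24}+\frac{5k_4^2}3\right)
+\frac{\kappa_5(1+2k_4)}{8\kappa_2^2}-\frac{\kappa_7}{48\kappa_2^3}+\cdots\;.
\eeq
Besides $d_{22}$ and $d_{33}$, this requires only $y_0$, $y_1$ and the odd
part of $y_2$, which is $-Abz^3/(256y_0^4)$. They give
\begin{align}
\kappa_2&=\frac1{24bg^3}\left[1-\frac34bg
+\Big(48d_{22}-\frac{3b_1}b\Big)g^2\right]\;,\nonumber\\
\kappa_3&=-\frac A{64bg^3}\left[1-\frac32bg
-\Big(\frac{128d_{33}}A+\frac{3b_1}b\Big)g^2\right]\;,\nonumber\\
\kappa_4&=-\frac{3(1-\frac52bg)}{640bg^5}\;,\qquad
\kappa_5=\frac{9A(1-\frac{10}3bg)}{1024bg^5}\;,\nonumber\\
\kappa_6&=\frac{45}{14336bg^7}\;,\qquad\kappa_7=-\frac{225A}{16384bg^7}\;,
\end{align}
and hence
\beq\label{peak}
\xi_p=\kappa_1+\frac{3A}{16}\left(1+\frac38bg-\frac9{20}b^2g^2\right)
-(24d_{33}+9Ad_{22})g^2+{\cal O}(g^3\ln g)\;.
\eeq
The constant shift $3A/16$ is the MLLA result \cite{FW}. For $\ee$
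annihilation, $\xi_p=\kappa_1+0.355+0.170\,g-15.03\,g^2$.

Equations~(\ref{k12}) and (\ref{peak}) determine the peak through order
$\as$ in terms of the single constant $\bar\kappa_1$. This is as far as a
one-parameter prediction can go, since $\bar\kappa_2$ and $\bar\kappa_3$
enter eq.~(\ref{edge}) at order $g^3$. The large coefficient of $g^2$ comes
from the third cumulant. At LEP energies eq.~(\ref{peak}) should therefore
be regarded as an asymptotic statement only, and the mean is the better
quantity to compare with experiment.

\section{Quark and gluon jets}\label{sec:qg}
The pair $(F_\phi,\dot F_\phi)$ provides coordinates on the plane found in
sect.~\ref{sec:frag}. Every solution in that plane therefore satisfies
\beq\label{R}
R\equiv\frac{F_I}{cF_\phi}=R_0+R_1K^\phi\;,
\eeq
with the same two power series $R_0$ and $R_1$. On the solutions of
sect.~\ref{sec:sol} the left-hand side takes the values
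\beq
R_D=u\left[1+a(h_D^I-h_D^\phi)\right]\;,\qquad R_B=1+a(h_B^I-h_B^\phi)\;.
\eeq
Thus $R_1=(R_D-R_B)/(K_D-K_B)$ and $R_0=R_D-R_1K_D$. The double and single
poles in $R_1$ cancel, and to the accuracy needed
\beq
R_0=u+a\,(2.07730+2.41333\,\om)\;,\qquad R_1=\frac{2(u-1)}\om+6.43564\,a\;.
\eeq
Inserting the growing solution (\ref{Ksol}) in eq.~(\ref{R}) gives, through
weight three,
\begin{align}
\ln R&=0.39506\,g+1.75113\,g^2+5.99921\,g^3\nonumber\\
&\quad+\om\,(0.09877+1.09020\,g-0.57596\,g^2)\nonumber\\
&\quad+\om^2(0.01235/g+0.28806-0.06431\,g)+{\cal O}(\om^3)\;.\label{lnR}
\end{align}
This uses $K^\phi$ only through NNLL, and so does not involve eq.~(\ref{a4}).

The first line can be tested. Since $K^\phi-K^I=-d\ln R/dt$, the terms of
order $g^5$ at $\om=0$ imply
\beq
a_4^I-a_4^\phi=\frac1{16}\left(\frac{3b}2\times5.99921
+\frac{b_1}2\times0.39506\right)=0.7319\;.
\eeq
The values (\ref{a4}), which were obtained in another scheme from the
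three-loop timelike splitting functions, give $1.0282-0.2963=0.7319$.
The comparison tests the source dependence of $h_D$ and $h_B$ through the
highest order retained here.

The other lines of eq.~(\ref{lnR}) give relations in which hadronization
cancels completely:
\begin{align}
\VEV\xi_\phi-\VEV\xi_I&=\frac{1+\bar f}{12}+1.090\,g-0.576\,g^2+{\cal O}(g^3)\;,
\nonumber\\
\kappa_2^\phi-\kappa_2^I&=-\frac{0.0247}g-0.576+0.129\,g+{\cal O}(g^2)\;.
\end{align}
At $\as=0.118$ the first series reads $0.099+0.259-0.032$. The predicted
shift of the gluon spectrum towards small $x$ is thus about three times its
asymptotic value.

\section{Conclusions}\label{sec:conc}
The energy dependence of the hump-backed spectrum is given to N$^4$LL by
the second-order equation (\ref{ode}), with the coefficients
(\ref{result}). This brings the position and shape of the hump to the
accuracy recently reached for its area, two orders beyond the previous
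complete treatment in full QCD. The published inputs are the three-operator
evolution (\ref{sys}), reciprocity, next-to-leading kernels and coefficient
functions, and, for the even cumulants only, the multiplicity coefficients
(\ref{a4}).

The results are asymptotic expansions for massless quarks. Heavy-quark
thresholds, hadron masses and the non-growing solutions have been left out,
and would have to be considered in a comparison with data, which I have not
attempted. The mean of $\xi$ has the best-behaved series and is the natural
place to start.

At N$^5$LL the same construction needs the term of order $a^3$ in $p$, and
operators with more than two colour charges must be taken into account
\cite{Wang2}. That order remains open.

\end{document}
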